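\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarkk}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\GL}{GL}
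\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modu}{mod}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\dd}{\mathbf d}
\newcommand{\qq}{\mathbf q}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\Fb}{\overline{\mathcal F}}
\newcommand{\calW}{\mathcal W}
\newcommand{\calM}{\mathcal M}
\newcommand{\calI}{\mathcal I}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\op}{\mathrm{op}}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title[Stable bricks for a prescribed weight]{A brick-Brauer--Thrall theorem for every non-rigid weight, and a trichotomy for stable modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over an algebraically closed field, and let $\theta$ be an integral weight outside its $\tau$-tilting fan. Mousavand and Paquette showed that $A$ has infinitely many bricks of one dimension that are stable for some weight. We prove that this weight can always be taken to be $\theta$ itself, and we determine how large the families are. Either the moduli of $\theta$-stable modules consist of points and rational curves, or their dimensions grow quadratically and the category of $\theta$-semistable modules is strictly wild. It follows that $A$ is $E$-tame if and only if it is stably-tame, and that $g$-tame algebras are $E$-tame. We also prove Demonet's Conjecture and the Stable Second brick-Brauer--Thrall Conjecture for all algebras with two simple modules and for all algebras with disconnected mutation graph.
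\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

We fix an algebraically closed field $k$ of any characteristic and a finite-dimensional algebra $A=kQ/I$, where $I$ is admissible and $Q$ has $n$ vertices and $\rho$ arrows. Modules are finite-dimensional left modules, and $D=\Hom_k(-,k)$. A \emph{weight} is an element of $K_0(\proj A)\cong\mathbb Z^n$. It is evaluated on modules and on dimension vectors by the rule $[P](M)=\dim\Hom_A(P,M)$. Thus $\ell:=[A]$ is the total dimension.

\medskip

As in \cite{Ki}, up to sign, $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(L)\le0$ for all submodules $L$. It is \emph{$\theta$-stable} if, in addition, $M\ne0$ and the inequality is strict for $0\neq L\neq M$. The $\theta$-semistable modules form a wide subcategory $\calW_\theta$ of $\modu A$. Its simple objects are the $\theta$-stable modules, which are therefore bricks.

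An irreducible component $W$ of the representation variety $\rep(A,\bb)$ is a \emph{$\theta$-stable component} if it contains a $\theta$-stable module. With $G_\bb=\prod_i\GL_{b_i}(k)$, its number of parameters is
\[
 c(W)=\dim W-\dim G_\bb+1.
\]
This number is positive exactly when $W$ contains infinitely many non-isomorphic $\theta$-stable modules. We put
\[
 \mu_\theta(d):=\max\{c(W)\mid W\subseteq\rep(A,\bb)\text{ is a $\theta$-stable component and }\ell(\bb)\le d\},
\]
where $\max\varnothing=0$. Since $c(W)\le\dim W$, we always have $\mu_\theta(d)\le\rho d^2$.

\medskip

By a \emph{presentation} of class $[P_0]-[P_1]$ we mean any morphism $p:P_1\to P_0$ in $\proj A$. We regard it also as a complex in degrees $-1$ and $0$, and set $E(p,p'):=\Hom_{K^b(\proj A)}(p,p'[1])$. For weights $\sigma$ and $\eta$, let $e(\sigma,\eta)$ be the least value of $\dim E(p,p')$ for $p$ of class $\sigma$ and $p'$ of class $\eta$. Our results involve the following notions; see \cite{DF,AI,PY,MP2}.

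\begin{definition}
A weight $\theta$ is \emph{rigid} if $E(p,p)=0$ for some $p$ of class $\theta$. It is \emph{tame} if $e(\theta,\theta)=0$. The algebra $A$ is
\begin{enumerate}
\item \emph{$E$-finite} if all weights are rigid, and \emph{$E$-infinite} otherwise;
\item \emph{$E$-tame} if all weights are tame;
\item \emph{$g$-tame} if its $\tau$-tilting fan is dense in $K_0(\proj A)_{\mathbb R}$;
\item \emph{stably-tame} if $\mu_\theta(d)\le1$ for all $\theta$ and $d$.
\end{enumerate}
\end{definition}

The rigid weights are the lattice points of the $\tau$-tilting fan \cite{DIJ,Pf}, so rigidity depends only on the ray of $\theta$. We call a wide subcategory of $\modu A$ \emph{strictly wild} if it receives an exact fully faithful $k$-linear functor from the category of finite-dimensional $k\langle x,y\rangle$-modules.

\medskip

The \emph{Stable Second brick-Brauer--Thrall Conjecture} \cite{Pf} strengthens a conjecture of Mousavand (see \cite{MP2}). It predicts that an algebra with infinitely many bricks has $\mu_\vartheta(d)>0$ for some $\vartheta$ and $d$. Mousavand and Paquette \cite[Theorem A]{MP1} proved this for $E$-infinite algebras. They start from a non-rigid weight $\theta$ and construct an auxiliary weight $\vartheta$ with $\mu_\vartheta(d)\geq1$ for some $d$. In general $\vartheta$ is not on the ray of $\theta$; see Example~\ref{ex:kronecker}. Our main theorem removes the change of weight and gives the exact order of growth of $\mu_\theta$.

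\begin{thmA}
Let $\theta$ be a weight.
\begin{enumerate}
\item If $\theta$ is rigid, then $\mu_\theta(d)=0$ for all $d$.
\item If $\theta$ is not rigid and some positive multiple of $\theta$ is tame, then $\mu_\theta(d)=1$ for all large $d$. The moduli space of each $\theta$-stable component is a point or a rational curve.
\item If no positive multiple of $\theta$ is tame, then there is $\varepsilon>0$ such that
\[
 \varepsilon d^2\le\mu_\theta(d)\le\rho d^2\qquad\text{for all large }d.
\]
Moreover, $\calW_\theta$ is strictly wild, and $\theta$ is not in the closure of the $\tau$-tilting fan.
\end{enumerate}
In particular, $\theta$ is not rigid if and only if there are infinitely many non-isomorphic $\theta$-stable bricks with the same dimension vector.
\end{thmA}

Part (i) is known \cite{BST,Pf} and is included to complete the picture. Besides \cite{MP1}, the closest earlier results are the following. Pfeifer \cite{Pf} obtained infinite stable families from non-rigid weights over $E$-tame algebras. For an arbitrary algebra and a non-rigid weight $\theta$, Asai showed that $\calW_\theta\ne0$ \cite[Theorem 3.17]{As1} and that $\modu A$ contains an infinite semibrick \cite[Theorem 5.4]{As2}. The rationality in (ii) was proved for Schur-tame algebras by Carroll and Chindris \cite{CC}.

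\medskip

By \cite[Theorem B]{MP1}, an algebra is $E$-finite exactly when all its moduli spaces have dimension zero. Theorem A gives this one weight at a time. It also leads to the corresponding statement in dimension one.

\begin{thmB}
The following are equivalent.
\begin{enumerate}
\item $A$ is $E$-tame.
\item Every weight has a tame positive multiple.
\item $A$ is stably-tame.
\item $\mu_\theta(d)/d^2\to0$ as $d\to\infty$, for every weight $\theta$.
\end{enumerate}
\end{thmB}

The various notions of tameness are compared in \cite{AI,Pf} and \cite[Section 7]{MP2}, and for Jacobian algebras in \cite{HY}. To our knowledge, the next implications were not known for arbitrary algebras.

\begin{corC}
The algebra $A$ is $E$-tame in each of the following cases: $A$ is $g$-tame; $\modu A$ is not strictly wild; only finitely many dimensions carry infinitely many non-isomorphic bricks.
\end{corC}

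\emph{Demonet's Conjecture} (see \cite{Pf}) predicts that every algebra with infinitely many bricks is $E$-infinite. Our last theorem shows that the rational ray outside the fan, which is assumed in \cite{MP1}, can be replaced by an arbitrary ray outside the fan that lies in a rational plane.

\begin{thmD}
In each of the following cases $A$ is $E$-infinite, and hence has infinitely many non-isomorphic bricks of one dimension vector that are stable for a common weight.
\begin{enumerate}
\item Some real linear combination of two weights lies outside the $\tau$-tilting fan.
\item $A$ has two simple modules and infinitely many bricks.
\item The mutation graph of support $\tau$-tilting $A$-modules is disconnected.
\end{enumerate}
\end{thmD}

For earlier work on $\tau$-tilting finiteness with two simple modules see \cite{AH+,Wa}, and for disconnected mutation graphs see \cite{DIJ,Te}.

\begin{remarkk}
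We do not settle Demonet's Conjecture or the Second brick-Brauer--Thrall Conjecture for arbitrary algebras with $n\ge3$. Nor do we decide whether $E$-tame algebras are $g$-tame.
\end{remarkk}

We take two ideas from \cite{MP1}: an incidence variety of presentations and their quotients, and the shift of a weight in the direction of $\ell$. Instead of minimal images of maps $X\to\tau X$, we use quotients of least slope. For these the dimension count becomes an equality (Proposition~\ref{prop:count}). This equality lets us show that the dual construction undoes the shift (Theorem~\ref{thm:reciprocity}), and so we return to the given weight.

\section{Preparatory results}\label{sec:prep}

For a presentation $p:P_1\to P_0$ of class $\sigma$, put $X_p=\coker p$ and $Y_p=\ker\nu p$, where $\nu=D\Hom_A(-,A)$. For a module $M$, the map $p_M:\Hom_A(P_0,M)\to\Hom_A(P_1,M)$ has kernel $\Hom_A(X_p,M)$. Its cokernel, denoted by $E(p,M)$, is isomorphic to $D\Hom_A(M,Y_p)$. Hence
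\begin{gather}
 \sigma(M)=\dim\Hom_A(X_p,M)-\dim\Hom_A(M,Y_p),\label{eq:weight}\\
 E(p,p')\cong E(p,X_{p'})\cong D\Hom_A(X_{p'},Y_p).\label{eq:E}
\end{gather}
We write $H(\sigma)=\Hom_A(P_1,P_0)$, where $\sigma=[P_0]-[P_1]$ and $P_0,P_1$ have no common nonzero summand. A statement holds for \emph{general} $p$ if it holds on a nonempty open subset.

\begin{remark}\label{rem:open}
Upper bounds on $\dim E(p,p')$, $\dim E(p,p)$ or $\dim\Hom_A(X_p,M)$ are open conditions on presentations. So is the condition that $X_p$ has no quotient of a given dimension vector, because Grassmannians are projective.

If such a condition holds for one presentation of class $\sigma$, then it holds for general $p\in H(\sigma)$, and similarly for pairs. Indeed, the given presentation lies in $\Hom_A(P_1\oplus R,P_0\oplus R)$ for some projective $R$. A general element of this space has invertible component $R\to R$, so it is isomorphic to $p\oplus\mathrm{id}_R$ for some $p\in H(\sigma)$.
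\end{remark}

We will often pass to $A^\op$. For a weight $\theta$, define the weight $\theta^*$ of $A^\op$ by $\theta^*(DM)=-\theta(M)$. Then $M$ is $\theta$-(semi)stable if and only if $DM$ is $\theta^*$-(semi)stable. If $p$ has class $\theta$, then $p^*=\Hom_A(p,A)$ has class $\theta^*$ and $X_{p^*}=DY_p$. Also $E(p,p')\cong E(p'^*,p^*)$. Thus the hypotheses and conclusions of Theorems A and B are unchanged when $(A,\theta)$ is replaced by $(A^\op,\theta^*)$.

\medskip

Let $\Tb_\theta$ be the class of modules all of whose quotients $N$ satisfy $\theta(N)\ge0$. Let $\Fb_\theta$ be the class of modules all of whose submodules $L$ satisfy $\theta(L)\le0$. Thus $\calW_\theta=\Tb_\theta\cap\Fb_\theta$. The following result is due to Asai and Iyama \cite[Theorem 1.5]{AI} and, independently, to Fei \cite{Fe}.

\begin{proposition}\label{prop:AI}
Let $\theta$ be a weight and $M$ a module.
\begin{enumerate}
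\item $M\in\Tb_\theta$ if and only if $\Hom_A(M,Y_p)=0$ for some $m\ge1$ and $p\in H(m\theta)$.
\item $M\in\Fb_\theta$ if and only if $\Hom_A(X_p,M)=0$ for some $m\ge1$ and $p\in H(m\theta)$.
\end{enumerate}
\end{proposition}

The next facts are standard.

\begin{lemma}\label{lem:top}
Let $X\in\Tb_\theta$.
\begin{enumerate}
\item Every quotient $N$ of $X$ with $\theta(N)=0$ is $\theta$-semistable. So is the image of every map from $X$ to a module in $\Fb_\theta$.
\item $X$ has a $\theta$-semistable quotient $w_\theta X$ through which all maps from $X$ to $\calW_\theta$ factor.
\item Up to isomorphism, only finitely many $\theta$-stable modules $B$ have $h_B:=\dim\Hom_A(X,B)>0$, and $X$ maps onto $\bigoplus_BB^{h_B}$. Every nonzero map $X\to B$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definitions. For (ii), let $w_\theta X$ be a semistable quotient of maximal dimension. Given $X\to M$ with $M\in\calW_\theta$, the image of $X$ in $w_\theta X\oplus M$ is semistable by (i), so it projects isomorphically onto $w_\theta X$. For (iii), take the top of $w_\theta X$ in the length category $\calW_\theta$.
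\end{proof}

The following lemma is a version for families of the construction in \cite[Lemma 2.2]{MP1}. Its second part is a special case of that result.

\begin{lemma}\label{lem:incidence}
Let $H=H(\sigma)=\Hom_A(P_1,P_0)$.
\begin{enumerate}
\item Let $x\mapsto M_x$ be a morphism from a variety $S$ to $\rep(A,\dd)$, and put
\[
 \calI=\{(x,q,p)\mid x\in S,\ q\in\Epi_A(P_0,M_x),\ p\in H,\ qp=0\}.
\]
Then $\dim\calI\le\dim S+\dim H+\sigma(\dd)$. If $S$ is irreducible and $\calI\ne\varnothing$, then $\calI$ is irreducible and equality holds. The fiber of $\calI\to H$ over $p$ consists of the pairs $(x,q)$ with $q\in\Epi_A(X_p,M_x)$.
\item If $M\ne0$ and $\sigma(M)\le0$, then $M$ is not a quotient of $X_p$ for general $p\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $\Hom_A(P_i,M_x)$ form a trivial vector bundle on $S$, say of rank $a_i$, and $a_0-a_1=\sigma(\dd)$. The pairs $(x,q)$ with $q$ surjective form an open subset of the bundle of rank $a_0$. For such a pair, the map $H\to\Hom_A(P_1,M_x)$, $p\mapsto qp$, is onto. So $\calI$ is a vector bundle of rank $\dim H-a_1$ over this open subset, and (i) follows.

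For (ii), let $S$ be a point. Then $\dim\calI\le\dim H$, while all nonempty fibers have positive dimension. Hence $\calI\to H$ is not dominant.
\end{proof}

By Lemma~\ref{lem:top}(iii), the fibers can be computed exactly when we look at stable quotients of modules in $\Tb_\vartheta$. This gives our basic tool.

\begin{proposition}\label{prop:count}
Let $\sigma$ and $\vartheta$ be weights such that $X_p\in\Tb_\vartheta$ for general $p\in H(\sigma)$. Then the following holds for general $p$. If $B$ is a $\vartheta$-stable quotient of $X_p$ with $\sigma(B)\le0$, and $W$ is an irreducible component containing $B$, then
\[
 \dim\Hom_A(X_p,B)=1\qquad\text{and}\qquad c(W)=1-\sigma(B).
\]
\end{proposition}

\begin{proof}
As $\dim B\le\dim P_0$, only finitely many components can occur. So we may fix a $\vartheta$-stable component $W\subseteq\rep(A,\bb)$ with $\sigma(\bb)\le0$. Put $c=c(W)$. Apply Lemma~\ref{lem:incidence}(i) to the stable locus $W^s$, which is open in $W$. If $\calI\to H(\sigma)$ is not dominant, then a general $X_p$ has no quotient in $W^s$ and there is nothing to prove.

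Otherwise the general fiber is nonempty, of pure dimension $\dim W+\sigma(\bb)$. By Lemma~\ref{lem:top}(iii), it is a finite disjoint union of the sets
\[
 \{(M,q)\mid M\in G_\bb\cdot B,\ 0\ne q\in\Hom_A(X_p,M)\},
\]
one for each isomorphism class of quotients $B\in W^s$ of $X_p$. All orbits in $W^s$ have dimension $\dim G_\bb-1$, so they are closed in $W^s$. Therefore each displayed set is open and closed in the fiber. Its dimension is $\dim G_\bb-1+\dim\Hom_A(X_p,B)$. Hence every such $B$ satisfies
\[
 \dim\Hom_A(X_p,B)=h,\qquad\text{where }h:=c+\sigma(\bb).
\]
In particular $c\ge h\ge1$.

Now apply Lemma~\ref{lem:incidence}(i) to the family $M\mapsto M^h$ on $W^s$. By Lemma~\ref{lem:top}(iii), the module $X_p$ maps onto $B^h$, so $\Epi_A(X_p,B^h)$ has dimension $h^2$. The general fiber of the new incidence variety thus has dimension at least $\dim G_\bb-1+h^2$. It follows that
\[
 h^2\le c+h\sigma(\bb)=c+h(h-c),
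\]
that is, $hc\le c$. Since $c>0$, we get $h=1$ and $c=1-\sigma(\bb)$.
\end{proof}

We can also recognize tame weights from quotients and submodules.

\begin{lemma}\label{lem:tame}
A weight $\sigma$ is tame if and only if $X_p\in\Tb_\sigma$ and $Y_p\in\Fb_\sigma$ for general $p\in H(\sigma)$.
\end{lemma}

\begin{proof}
If $E(p',p)=0$ with $p,p'$ of class $\sigma$, then $\Hom_A(X_p,Y_{p'})=0$. So $X_p\in\Tb_\sigma$ and $Y_{p'}\in\Fb_\sigma$ by \eqref{eq:weight}. Remark~\ref{rem:open} and its dual give the same for general presentations.

Conversely, fix $p'$ with $Y_{p'}\in\Fb_\sigma$. By the dual of Lemma~\ref{lem:top}(ii), $Y_{p'}$ has a largest $\sigma$-semistable submodule $N$. By Lemma~\ref{lem:incidence}(ii), we can choose $p$ such that $X_p\in\Tb_\sigma$ and no composition factor of $N$ in $\calW_\sigma$ is a quotient of $X_p$. The image of a map $X_p\to Y_{p'}$ is a semistable submodule of $N$, so it must be zero. Hence $E(p',p)=0$.
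\end{proof}

Let $\calQ(\sigma)$ be the set of dimension vectors of the quotients of $X_p$, for general $p\in H(\sigma)$, and let $\Delta(\sigma)\subseteq\mathbb R^n$ be its convex hull. Polytopes of this kind are studied in \cite{BKT,Fe}. By Remark~\ref{rem:open}, for \emph{every} presentation $p$ of class $\sigma$, each element of $\calQ(\sigma)$ is the dimension vector of a quotient of $X_p$. A quotient of $X\oplus X'$ is an extension of a quotient of $X'$ by a quotient of $X$. Therefore
\begin{equation}\label{eq:subadd}
 \Delta(\sigma+\eta)\subseteq\Delta(\sigma)+\Delta(\eta).
\end{equation}

We need to control $\Delta(m\sigma)$ as $m$ grows. The next lemma is an analogue of the regularity lemma for matrix spaces in \cite{IQS}. In its proof, the uniqueness of the quotient at a vertex is known from \cite{BKT,Fe}, and the fixed point argument is that of Koll\'ar and Szab\'o \cite{KS}.

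\begin{lemma}\label{lem:divisible}
If $m\ge1$ is invertible in $k$, then the vertices of $\Delta(m\sigma)$ lie in $m\mathbb Z^n$.
\end{lemma}

\begin{proof}
Let $\qq$ be a vertex. Let $U\subseteq H(m\sigma)$ be the dense open set on which the quotients of $X_p$ have exactly the dimension vectors in $\calQ(m\sigma)$. Take $p\in U$ and submodules $K,K'$ of $X_p$ with quotients of dimension vector $\qq$. If $g:K\to X_p/K'$ has image $N$, then $X_p/\ker g$ and $\coker g$ are quotients of $X_p$ with dimension vectors $\qq\pm\dimv N$. Since $\qq$ is a vertex, $N=0$. Thus $\Hom_A(K,X_p/K')=0$. It follows that $K=K'$, and that the tangent space $\Hom_A(K,X_p/K)$ to the quiver Grassmannian at $K$ is zero.

Write $H(m\sigma)=\Hom_A(P_1\otimes k^m,P_0\otimes k^m)$, and let $V_i$ be the space of $P_0$ at the vertex $i$. Let $\mathbb G$ be the product over $i$ of the Grassmannians of subspaces of codimension $q_i$ in $V_i\otimes k^m$. Consider the closed subscheme of $U\times\mathbb G$ of pairs $(p,L)$ such that $L$ is a submodule containing $\im p$. Its projection to $U$ is proper, and each fiber is one reduced point. The projection is therefore a surjective closed immersion, hence an isomorphism. We obtain a rational map $\phi:H(m\sigma)\dashrightarrow\mathbb G$. It is equivariant for $\GL_m(k)$, which acts on $H(m\sigma)$ by conjugation.

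Let $\zeta$ be a primitive $m$-th root of unity. Let $\Lambda\subseteq\GL_m(k)$ be generated by $\operatorname{diag}(1,\zeta,\dots,\zeta^{m-1})$ and the cyclic shift matrix. The two generators commute up to a scalar, so $\Lambda$ acts on $H(m\sigma)$ through an abelian group. Hence it preserves a complete flag of linear subspaces. A rational map from a smooth variety to a projective variety is defined outside codimension two. So $\phi$ restricts to a $\Lambda$-equivariant rational map on the hyperplane of the flag. Repeating this down to the zero subspace, we find a $\Lambda$-fixed point of $\mathbb G$.

Finally, $\Lambda$ spans $\End_k(k^m)$. So a $\Lambda$-stable subspace of $V_i\otimes k^m$ has the form $V_i'\otimes k^m$, and $m$ divides $q_i$.
\end{proof}

Call $\sigma$ \emph{saturated} if $\Delta(m\sigma)=m\Delta(\sigma)$ for all $m\ge1$. Positive multiples of a saturated weight are saturated.

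\begin{proposition}\label{prop:saturated}
Every weight $\theta$ has a saturated positive multiple.
\end{proposition}

\begin{proof}
For $m$ invertible in $k$, Lemma~\ref{lem:divisible} and \eqref{eq:subadd} show that $\frac1m\Delta(m\theta)$ is a lattice polytope inside $\Delta(\theta)$. There are only finitely many such polytopes. Choose $m_0$ invertible in $k$ such that $\frac1{m_0}\Delta(m_0\theta)$ is minimal under inclusion, and put $\sigma=m_0\theta$. By \eqref{eq:subadd} we have $\Delta(m\sigma)\subseteq m\Delta(\sigma)$ for all $m$, and by minimality equality holds when $m$ is invertible in $k$. If $m$ is not invertible, then $m+1$ is, and
\[
 m\Delta(\sigma)+\Delta(\sigma)=\Delta((m+1)\sigma)\subseteq\Delta(m\sigma)+\Delta(\sigma).
\]
Comparing support functions gives $m\Delta(\sigma)\subseteq\Delta(m\sigma)$.
\end{proof}

We end this section with the shift of weights.

\begin{definition}\label{def:successor}
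A weight $\vartheta$ is a \emph{successor} of $\sigma$ if
\begin{enumerate}
\item $\vartheta$ lies on the ray of $\sigma+s\ell$ for some rational number $s>0$, and
\item $\vartheta$ is nonnegative on $\Delta(\sigma)$ and vanishes at some nonzero point of $\Delta(\sigma)$.
\end{enumerate}
\end{definition}

Let $\vartheta$ be a successor of $\sigma$. Then $X_p\in\Tb_\vartheta$ for general $p\in H(\sigma)$. Since $\vartheta$ vanishes at a nonzero vertex of $\Delta(\sigma)$, the cokernel of every presentation of class $\sigma$ has a nonzero quotient $N$ with $\vartheta(N)=0$. Furthermore,
\begin{equation}\label{eq:slope}
 \sigma(M)=-s\dim M\qquad\text{for all }M\in\calW_\vartheta.
\end{equation}
Positive multiples of $\vartheta$ are again successors of $\sigma$. If $\sigma$ is saturated, then $\vartheta$ is a successor of $m\sigma$ for every $m\geq1$.

\begin{lemma}\label{lem:successor}
If $\sigma$ is not tame, then $\sigma$ or $\sigma^*$ has a successor.
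\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tame} and duality, we may assume that $\sigma$ takes a negative value on $\calQ(\sigma)$. Let $s>0$ be the maximum of $-\sigma(\qq)/\ell(\qq)$ over the nonzero $\qq\in\calQ(\sigma)$. Any integral positive multiple of $\sigma+s\ell$ is a successor.
\end{proof}

\section{Proofs of the main results and their consequences}\label{sec:proofs}

We first show that the passage to a successor is reversed by duality.

\begin{theorem}\label{thm:reciprocity}
Let $\vartheta$ be a successor of $\sigma$, and assume that $\sigma$ and $\vartheta^*$ are saturated. Then $\sigma^*$ is a successor of $\vartheta^*$.
\end{theorem}

\begin{proof}
Write $\vartheta=b(\sigma+s\ell)$ with $b,s>0$. Then $b\sigma^*=\vartheta^*+bs[A^\op]$, which gives condition (i) of Definition~\ref{def:successor}. For condition (ii), note that $\calQ(\vartheta^*)$ is the set of dimension vectors of the submodules $L$ of $Y_r$, for general $r\in H(\vartheta)$, and that $\sigma^*(DL)=-\sigma(L)$.

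Choose $p\in H(\sigma)$ with $X_p\in\Tb_\vartheta$. By Proposition~\ref{prop:AI}(i), there are $m\geq1$ and $r\in H(m\vartheta)$ with $\Hom_A(X_p,Y_r)=0$. Then $Y_r\in\Fb_\sigma$ by Proposition~\ref{prop:AI}(ii). Hence $\sigma^*$ is nonnegative on $\Delta(m\vartheta^*)=m\Delta(\vartheta^*)$.

Suppose that $\sigma^*$ vanishes at no nonzero point of $\Delta(\vartheta^*)$. Fix a general $r\in H(\vartheta)$. Then $\sigma(L)\le-1$ for all nonzero submodules $L$ of $Y_r$. Choose an integer $N\ge\max\{\dim Y_r,1/s\}$, so that $Y_r\in\Fb_{N\sigma+\ell}$. By Proposition~\ref{prop:AI}(ii), there are $j\ge1$ and a presentation $p$ of class
\[
 \eta:=jN\sigma+j\ell
\]
with $\Hom_A(X_p,Y_r)=0$. Thus $X_p\in\Tb_\vartheta$, and so this holds for general $p\in H(\eta)$.

Fix a general $p:P_1\to P_0$ in $H(\eta)$, and let $B_1,\dots,B_t$ be the $\vartheta$-stable quotients of $X_p$, up to isomorphism. By \eqref{eq:slope}, we have $\eta(B_i)=j(1-Ns)\dim B_i\le0$. So Proposition~\ref{prop:count} shows that $\Hom_A(X_p,B_i)$ is spanned by one map $q_i$. As $k$ is infinite, there is $x\in X_p$ with $q_i(x)\ne0$ for all $i$. Then $X_p/Ax$ lies in $\Tb_\vartheta$ and has no $\vartheta$-stable quotient. By Lemma~\ref{lem:top}(i), $\vartheta$ vanishes on none of its nonzero quotients.

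On the other hand, $X_p/Ax$ is the cokernel of
\[
 (p,\tilde x,0,\dots,0):P_1\oplus A^j\longrightarrow P_0,
\]
where $\tilde x$ sends $1$ to a lift of $x$. This presentation has class $jN\sigma$, and $\vartheta$ is a successor of $jN\sigma$. So $\vartheta$ vanishes on a nonzero quotient of $X_p/Ax$, a contradiction.
\end{proof}

Next we show that successors of saturated weights have many stable modules.

\begin{proposition}\label{prop:wild}
Let $\vartheta$ be a successor of a saturated weight $\sigma$.
\begin{enumerate}
\item There is $\varepsilon>0$ such that $\mu_\vartheta(d)\ge\varepsilon d^2$ for all large $d$.
\item The numbers $\dim\Ext^1_A(B,B')$, for non-isomorphic $\vartheta$-stable $B$ and $B'$, are unbounded.
\item $\calW_\vartheta$ is strictly wild.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be as in Definition~\ref{def:successor}. Let $\cc$ be a vertex of the face $\Delta(\sigma)\cap\ker\vartheta$ at which $\ell$ is maximal, and put $\gamma=\ell(\cc)>0$. Fix $m\ge1$ and write $H(m\sigma)=\Hom_A(P_1,P_0)$. Since $\sigma$ is saturated, a general $p\in H(m\sigma)$ satisfies $X_p\in\Tb_\vartheta$ and $\dim w_\vartheta X_p=m\gamma$.

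\smallskip
(i) Let $B$ be any $\vartheta$-stable quotient of a general $X_p$, and let $W$ be a component containing $B$. Proposition~\ref{prop:count} and \eqref{eq:slope} give
\[
 1+ms\dim B=c(W)\le\rho(\dim B)^2.
\]
Hence
\begin{equation}\label{eq:large}
 ms/\rho\le\dim B\le m\gamma,
\end{equation}
and $\mu_\vartheta(m\gamma)\ge m^2s^2/\rho$. This holds for every $m$ and $\mu_\vartheta$ is nondecreasing, so (i) follows.

\smallskip
(ii) Fix a general $p\in H(m\sigma)$ and put $C=w_\vartheta X_p$. By Lemma~\ref{lem:incidence}(ii) and \eqref{eq:slope}, we can choose a general $p'\in H(m\sigma)$ such that no composition factor of $C$ in $\calW_\vartheta$ is a quotient of $X_{p'}$. Put $C'=w_\vartheta X_{p'}$, and let $u:C'\to B'$ be a $\vartheta$-stable quotient. Let $q:P_0\to C$ and $q':P_0\to C'$ be the canonical surjections.

For any module $N$, the space $\Ext^1_A(C,N)$ is the cokernel of $\Hom_A(P_0,N)\to\Hom_A(\ker q,N)$. Since $p$ factors through $\ker q$, composition with $p$ induces a linear map
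\[
 \partial_N:\Ext^1_A(C,N)\longrightarrow E(p,N),
\]
which is natural in $N$. We claim that $\partial_{B'}$ is onto.

Let $\xi\in\Hom_A(P_1,P_0)$. The presentation $\left(\begin{smallmatrix}p'&\xi\\0&p\end{smallmatrix}\right)$ has class $2m\sigma$, and $2m\cc$ is a vertex of $\Delta(2m\sigma)$. So there is a surjection $(g,h):P_0\oplus P_0\to C''$ with
\[
 \dimv C''=2m\cc,\qquad gp'=0,\qquad g\xi+hp=0.
\]
Then $\im g$ is a quotient of $X_{p'}$, and $h$ makes $C''/\im g$ a quotient of $X_p$. The weight $\vartheta$ is nonnegative on both and zero on $C''$, so both are semistable quotients. Each therefore has dimension at most $m\gamma$. Since $\dim C''=2m\gamma$, they are the quotients $C'$ and $C$. We obtain an exact sequence
\[
 0\to C'\xrightarrow{\ \iota\ }C''\xrightarrow{\ \pi\ }C\to0
 \qquad\text{with }g=\iota q'\text{ and }\pi h=q.
\]
As $hp=-\iota q'\xi$, the map $\partial_{C'}$ sends this extension to the class of $-q'\xi$. By naturality, the class of $uq'\xi$ is in the image of $\partial_{B'}$. Every map $P_1\to B'$ has the form $uq'\xi$, so the claim holds.

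By the claim, \eqref{eq:weight}, \eqref{eq:slope}, and \eqref{eq:large} applied to $B'$, we get
\[
 \dim\Ext^1_A(C,B')\ge\dim E(p,B')\ge-m\sigma(B')=ms\dim B'\ge m^2s^2/\rho.
\]
The module $C$ has at most $m\gamma$ composition factors in $\calW_\vartheta$. So one of them, say $B$, satisfies $\dim\Ext^1_A(B,B')\ge ms^2/(\rho\gamma)$. By the choice of $p'$ we have $B\not\cong B'$. Now let $m$ grow.

\smallskip
(iii) We use a standard construction; compare \cite{Ri}. By (ii), there are non-isomorphic $\vartheta$-stable modules $B,B'$ and derivations $\delta_0,\delta_1,\delta_2:A\to\Hom_k(B,B')$ with linearly independent classes in $\Ext^1_A(B,B')$. For a $k\langle x,y\rangle$-module $V$, let
\[
 0\to B'\otimes V\to F(V)\to B\otimes V\to0
\]
be the extension given by the derivation $\delta_0\otimes1+\delta_1\otimes x+\delta_2\otimes y$. This defines an exact faithful functor $F$ with values in $\calW_\vartheta$.

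Let $f:F(V)\to F(V')$ be a morphism. Since $\Hom_A(B',B)=0$ and $B,B'$ are bricks, $f$ induces maps $1\otimes g'$ and $1\otimes g$ on the left and right terms. Comparing extension classes gives $g'=g$, $g'x=xg$ and $g'y=yg$. So $g$ is a morphism of $k\langle x,y\rangle$-modules. Finally, $f-F(g)$ factors through a map $B\otimes V\to B'\otimes V'$, and every such map is zero. Hence $F$ is full.
\end{proof}

For tame weights we use King's construction \cite{Ki}. Let $W$ be a $\theta$-stable component, with semistable locus $W^{ss}$ and stable locus $W^s$. Its moduli space $\calM$ is $\operatorname{Proj}$ of the graded ring of semi-invariants on $W$ attached to the nonnegative multiples of $\theta$. It is an irreducible projective variety of dimension $c(W)$, with a surjection $W^{ss}\to\calM$. The set $W^s$ is the preimage of a dense open subset, over which the fibers are the orbits. For $p\in H(m\theta)$, the function $f_p(M)=\det p_M$ is an element of degree $m$ of the graded ring.

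\begin{proposition}\label{prop:curve}
Assume that some positive multiple of $\theta$ is tame, and let $W\subseteq\rep(A,\bb)$ be a $\theta$-stable component with $c(W)>0$. Then $\theta$ is not rigid, $c(W)=1$, and $\calM$ is a rational curve.
\end{proposition}

\begin{proof}
Let $\calM^\circ\subseteq\calM$ be the dense open set of smooth stable points. Choose one point of $\calM^\circ$ and one point on each irreducible component of $\calM\setminus\calM^\circ$. Let $N\in\calW_\theta$ be the direct sum of modules lying over these points. By Proposition~\ref{prop:AI}(ii), there is $m\geq1$ such that $\Hom_A(X_p,N)=0$ for general $p\in H(m\theta)$. This property and tameness both pass to multiples, by taking direct sums. So we may assume that $m\theta$ is tame. Then $X_p\in\Tb_\theta$ for general $p$, by Lemma~\ref{lem:tame}.

Let $p$ be general. Then $f_p$ vanishes at none of the chosen points. Its zero set $V(f_p)\subseteq\calM$ is nonempty, because $\calM$ is projective of positive dimension, and it has pure codimension one. It contains no component of $\calM\setminus\calM^\circ$, so it meets $\calM^\circ$. Thus $\Hom_A(X_p,B)\ne0$ for some $B\in W^s$, and $B$ is a quotient of $X_p$ by Lemma~\ref{lem:top}(iii). Proposition~\ref{prop:count} now gives $c(W)=1$. Moreover, $\Hom_A(B,Y_p)\ne0$ by \eqref{eq:weight}, so $E(p,p)\ne0$ by \eqref{eq:E}. As $p$ is general, $m\theta$ is not rigid, and neither is $\theta$.

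Now $\calM$ is a curve, and $V(f_p)\subseteq\calM^\circ$ for general $p$. Choose $j\geq1$ such that the $jm$-th Veronese subring is generated in degree one. The sections $f_p^{\,j}$ define effective divisors $D_p$ on the normalization $\Gamma$ of $\calM$. These divisors have support $V(f_p)$ and lie in a single linear system $\mathcal L$.

Suppose that $\Gamma$ has positive genus. For a sequence $\mathbf a=(a_1,\dots,a_t)$ of positive integers with sum $\deg\mathcal L$, consider the closed set
\[
 T_{\mathbf a}=\Big\{(y_1,\dots,y_t)\in(\calM^\circ)^t\ \Big|\ \sum a_iy_i\in\mathcal L\Big\}.
\]
Distinct points of $\Gamma$ are not linearly equivalent, and the Jacobian has only finitely many $a_1$-torsion points. So $y_2,\dots,y_t$ leave finitely many choices for $y_1$, and $\dim T_{\mathbf a}\le t-1$. The preimage $S\subseteq(W^s)^t$ of $T_{\mathbf a}$ thus has dimension at most $t\dim G_\bb-1$. Apply Lemma~\ref{lem:incidence}(i) to the family $(M_1,\dots,M_t)\mapsto\bigoplus M_i$ on $S$. We get
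\[
 \dim\calI\le\dim H(m\theta)+t\dim G_\bb-1.
\]
If $D_p$ consists of $t$ distinct points with multiplicities $\mathbf a$, then $X_p$ maps onto the direct sum of the corresponding stable modules, by Lemma~\ref{lem:top}(iii). The fiber of $\calI$ over $p$ then has dimension at least $t(\dim G_\bb-1)+t=t\dim G_\bb$. Hence such $p$ lie in a proper closed subset of $H(m\theta)$. There are finitely many sequences $\mathbf a$, so this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
(i) A rigid weight is tame, so Proposition~\ref{prop:curve} applies.

\smallskip
(ii) Let $\sigma$ be a tame positive multiple of $\theta$, and let $p\in H(\sigma)$ be general. Since $\sigma$ is not rigid, there is a nonzero map $X_p\to Y_p$. Its image is $\theta$-semistable by Lemmas~\ref{lem:tame} and \ref{lem:top}(i). So $X_p$ has a $\theta$-stable quotient. By Proposition~\ref{prop:count}, this quotient lies in a component $W$ with $c(W)=1$. The other assertions follow from Proposition~\ref{prop:curve}.

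\smallskip
(iii) By Proposition~\ref{prop:saturated}, there is a positive multiple $\sigma$ of $\theta$ such that $\sigma$ and $\sigma^*$ are both saturated. It is not tame. By Lemma~\ref{lem:successor} and duality, we may assume that $\sigma$ has a successor $\vartheta$. After replacing $\vartheta$ by a multiple, we may assume that $\vartheta^*$ is saturated. By Theorem~\ref{thm:reciprocity}, $\sigma^*$ is a successor of $\vartheta^*$. Proposition~\ref{prop:wild}, applied to $A^\op$, gives the quadratic lower bound for $\mu_{\sigma^*}=\mu_\theta$. It also shows that $\calW_{\sigma^*}$ is strictly wild, and hence so is its dual $\calW_\theta$.

It remains to show that $\sigma$ is not in the closure of the fan. Let $\|\cdot\|$ be the sum of the absolute values of the coordinates. For any weight $\beta$, the points of $\Delta(\beta)$ have norm at most $\|\beta\|\dim A$. Since $\sigma$ has a successor, there is $\cc\in\Delta(\sigma)$ with $\sigma(\cc)<0$. Let $\eta\in K_0(\proj A)_{\mathbb Q}$, and choose $m\geq1$ such that $m\eta$ is integral. By \eqref{eq:subadd},
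\[
 m\cc\in\Delta(m\sigma)\subseteq\Delta(m\eta)+\Delta(m\sigma-m\eta).
\]
So $\frac1m\Delta(m\eta)$ contains a point $\qq$ with $\|\qq-\cc\|\le\|\sigma-\eta\|\dim A$. By continuity, $\eta(\qq)<0$ whenever $\eta$ lies in a small open ball around $\sigma$, whose radius does not depend on $m$. Then $m\eta$ is not tame by Lemma~\ref{lem:tame}, so it is not rigid. Thus the ball contains no rational point of the fan. Rational points are dense in each cone of the fan, so the ball misses the fan.
\end{proof}

\begin{proof}[Proof of Theorem B]
Conditions (ii), (iii) and (iv) are equivalent by Theorem A, and (i) implies (ii). Suppose that some weight $\sigma$ is not tame. By Lemma~\ref{lem:successor} and duality, we may assume that $\sigma$ has a successor $\vartheta$. For general $p\in H(\sigma)$, the module $X_p$ lies in $\Tb_\vartheta$ and has a $\vartheta$-stable quotient $B$. By \eqref{eq:slope}, the integer $\sigma(B)$ is negative. By Proposition~\ref{prop:count}, $B$ lies in a component $W$ with $c(W)=1-\sigma(B)\ge2$. So (iii) fails.
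\end{proof}

\begin{proof}[Proof of Corollary C]
If $A$ is not $E$-tame, then Theorem B provides a weight $\theta$ to which Theorem A(iii) applies. So $A$ is not $g$-tame, and $\modu A$ is strictly wild. Since $\mu_\theta$ is unbounded, there are infinite families of $\theta$-stable bricks in infinitely many dimensions.
\end{proof}

For Theorem D we recall some facts from \cite{AIR,DIJ}. For a rigid weight $\alpha$, there is a unique two-term presilting complex $U_\alpha$ of class $\alpha$, up to isomorphism. By Remark~\ref{rem:open}, it is the general element of $H(\alpha)$. Every two-term presilting complex lies in the additive closure of a basic two-term silting complex $T$. The classes of the indecomposable summands of $T$ form a basis of $K_0(\proj A)$ and span a maximal cone of the fan. The mutation graph can be identified with the graph on these $T$ in which two complexes are adjacent when they differ in exactly one indecomposable summand.

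Put $\kappa(\alpha,\beta)=e(\alpha,\beta)+e(\beta,\alpha)$. For rigid $\alpha$ and $\beta$, this number is zero if and only if $U_\alpha\oplus U_\beta$ is presilting. In that case $\alpha$ and $\beta$ lie in a common cone of the fan.

\begin{lemma}\label{lem:plane}
Let $\alpha,\beta$ be weights such that $a\alpha+b\beta$ is rigid for all integers $a,b\ge0$. Then there are weights $\alpha=\gamma_0,\gamma_1,\dots,\gamma_t=\beta$, with $1\le t\le2^{\kappa(\alpha,\beta)}$, such that:
\begin{enumerate}
\item each $\gamma_i$ equals $a\alpha+b\beta$ for some integers $a,b\ge0$, not both zero;
\item $\kappa(\gamma_{i-1},\gamma_i)=0$ for $1\le i\le t$;
\item the cones $\mathbb R_{\ge0}\gamma_{i-1}+\mathbb R_{\ge0}\gamma_i$ cover $\mathbb R_{\ge0}\alpha+\mathbb R_{\ge0}\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\kappa(\alpha,\beta)$. If it is zero, take $t=1$. Otherwise we may assume by symmetry that there is a nonzero $\xi\in E(U_\alpha,U_\beta)$. Complete it to a triangle
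\[
 U_\beta\to Z\to U_\alpha\xrightarrow{\ \xi\ }U_\beta[1].
\]
Here $Z$ is a presentation of class $\alpha+\beta$. Since $U_\alpha$ and $U_\beta$ are presilting, we have exact sequences
\begin{align*}
 \End(U_\alpha)\to E(U_\alpha,U_\beta)\to E(U_\alpha,Z)\to0,
 &\qquad 0\to E(Z,U_\alpha)\to E(U_\beta,U_\alpha),\\
 \End(U_\beta)\to E(U_\alpha,U_\beta)\to E(Z,U_\beta)\to0,
 &\qquad 0\to E(U_\beta,Z)\to E(U_\beta,U_\alpha).
\end{align*}
In the two sequences on the left, the identity is sent to $\pm\xi\ne0$. Hence $\kappa(\alpha,\alpha+\beta)$ and $\kappa(\alpha+\beta,\beta)$ are both smaller than $\kappa(\alpha,\beta)$. Apply the induction hypothesis to these two pairs and concatenate the resulting sequences.
\end{proof}

\begin{proof}[Proof of Theorem D]
We assume that $A$ is $E$-finite and show that none of (i)--(iii) holds. The assertion on bricks then follows from Theorem A.

Apply Lemma~\ref{lem:plane} to the four pairs $(\pm\alpha,\pm\beta)$. It shows that the real span of any two weights $\alpha,\beta$ is covered by finitely many cones of the fan. This excludes (i). If $n=2$, it follows that the fan is finite. So $A$ is $\tau$-tilting finite and has finitely many bricks \cite{DIJ}. This excludes (ii).

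For (iii), let $T$ and $T'$ be basic two-term silting complexes, and let $U$ be their largest common summand. We show that $T$ and $T'$ are joined by mutations, by descending induction on the number $|U|$ of indecomposable summands of $U$. This is clear if $|U|\ge n-1$.

Let $|U|\le n-2$, and let $L$ be the real span of the classes of the summands of $U$. Choose an indecomposable summand $Z$ of $T$ that is not a summand of $U$. The complex $T'$ has at least two indecomposable summands outside $U$, and their classes are linearly independent modulo $L$. So for one of them, say $Z'$, we have $a[Z]+b[Z']\notin L$ for all $a,b\ge0$ that are not both zero. Apply Lemma~\ref{lem:plane} to $\alpha=[Z]$ and $\beta=[Z']$.

If $\gamma_i=a\alpha+b\beta$, then $p=Z^a\oplus Z'^{\,b}$ has class $\gamma_i$ and satisfies $E(p,U)=0=E(U,p)$. By Remark~\ref{rem:open}, the same holds with $U_{\gamma_i}$ in place of $p$. So for $1\le i\le t$, the complex $U\oplus U_{\gamma_{i-1}}\oplus U_{\gamma_i}$ is presilting. It lies in the additive closure of a basic two-term silting complex $T_i$. Put $T_0=T$ and $T_{t+1}=T'$. For $0\le i\le t$, the complexes $T_i$ and $T_{i+1}$ share all indecomposable summands of $U\oplus U_{\gamma_i}$. Since $\gamma_i\notin L$, there are more than $|U|$ of these up to isomorphism. By induction, $T_i$ and $T_{i+1}$ are joined by mutations, and hence so are $T$ and $T'$.
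\end{proof}

\section{An example}

We follow the two constructions of weights through a small case in which they differ.

\begin{example}\label{ex:kronecker}
Let $A$ be the path algebra of the quiver with three arrows from $1$ to $2$, and write weights in the basis $[P(1)],[P(2)]$. Take $\sigma=(2,-1)$ and a general $p:P(2)\to P(1)^2$. Then $\dimv X_p=(2,5)$, and $Y_p=\tau X_p$ has dimension vector $(1,1)$. Since $\sigma(Y_p)=1$, there is a nonzero map $X_p\to Y_p$.

The only proper nonzero submodule of $Y_p$ is the simple module at $2$, and it is not a quotient of $X_p$. So every nonzero map $X_p\to Y_p$ is onto. The construction of \cite{MP1} therefore yields bricks of dimension vector $(1,1)$ and the weight $2\sigma-\ell=(3,-3)$. These bricks are not $\sigma$-semistable.

The nonzero quotients of $X_p$ have dimension vectors $(1,j)$ with $j\le2$ and $(2,j)$ with $j\le5$. The proof of Lemma~\ref{lem:successor} gives $s=1/7$, so $\vartheta=(5,-2)$ is a successor of $\sigma$. The module $X_p$ is $\vartheta$-stable, and its component has $1-\sigma(X_p)=2$ parameters.

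Now take a general $r\in H(\vartheta)$. Then $Y_r=\ker\big(I(2)^2\to I(1)^5\big)$ has dimension vector $(1,2)$ and is generated at the vertex $1$. So it is $\sigma$-stable, and the dual construction has brought us back to $\sigma$. The dual of Proposition~\ref{prop:count} gives $1+\vartheta(Y_r)=2$ parameters. This agrees with the direct description of the moduli space as the Grassmannian of two-dimensional quotients of $k^3$.
\end{example}

\end{document}
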